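\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\bR}{\mathbf{R}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Bar Operators on Quasiparabolic Sets with Twins}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Rains and Vazirani conjectured that every quasiparabolic set which is bounded below admits a bar operator. We do not settle this conjecture in full. We treat the sets whose Bruhat graph has twins, that is, two vertices with the same neighbors. By stacking copies of a finite quasiparabolic set with alternating orientations, we obtain new quasiparabolic sets, and we give a product formula for their bar operators. We then show that every transitive even quasiparabolic set with twins that is bounded below, finite or infinite, is such a stack. This reduces the conjecture for these sets to finite sets without twins, and proves it whenever the quotient by twins has the Bruhat graph of a finite Coxeter group. We also show that, for an arbitrary even set, an obstruction to the conjecture can first occur only at an odd order at least three in $v^{-1}-v$.
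\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\mathcal H$ be its Hecke algebra. Rains and Vazirani \cite{RV} introduced quasiparabolic $W$-sets and showed that each such set $X$ carries an $\mathcal H$-module $\mathcal M(X)$. A Kazhdan-Lusztig theory \cite{KL} for this module requires a bar operator. They conjectured that one exists whenever $X$ is bounded below \cite[Conjecture 8.4]{RV}; we follow the formulation of Marberg \cite{Marberg}. Bar operators were constructed by Deodhar \cite{Deodhar} for parabolic quotients, and by Marberg \cite{Marberg} for quasiparabolic conjugacy classes of twisted involutions. This paper gives a partial solution of the conjecture. The general case remains open.

A bar operator amounts to a family of $R$-polynomials satisfying the usual recurrence for every choice of a descent. The braid relations of $W$ do not by themselves make two choices agree, since an orbit of a dihedral subgroup may be shorter than an orbit lying below it. We construct a large family of sets in which this happens and for which the $R$-polynomials can still be written down. A \emph{stack} over a finite quasiparabolic set $F$ consists of finitely or infinitely many copies of $F$, every second copy being turned upside down. If $R$ is the matrix of $R$-polynomials of $F$, then the $R$-polynomials between two different copies are the entries of
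\[
(RR^{T}-1)RR^{T}R\cdots\qquad\text{or}\qquad (R^{T}R-1)R^{T}RR^{T}\cdots .
\]
When $F$ has two elements, these are the Fibonacci polynomials of dihedral groups.

We give two applications of stacks. First, starting from finite Coxeter groups, we obtain infinite quasiparabolic sets with bar operators for affine and hyperbolic Coxeter groups. For instance, the triangle group with labels $(4,4,4)$ has uncountably many of them.

Second, stacks account for all twins. Two distinct vertices of a directed graph are \emph{twins} if they have the same neighbors when directions are ignored. We prove that a transitive even quasiparabolic set that is bounded below and whose Bruhat graph has twins is a stack over a finite set without twins. With a theorem of Brenti, Caselli and Marietti \cite{BCM} on special matchings, this proves the conjecture whenever the finite set has the Bruhat graph of a Coxeter group, however the generators act on it.

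In the last section we drop the assumption on twins and use the inversion formula to locate the first possible obstruction.

\section{Preliminaries}

In this section, we recall quasiparabolic sets and express the existence of a bar operator as a matrix equation.

Let $T$ be the set of reflections of $W$. A $W$-set $X$ with a function $\hgt\colon X\to\mathbb Z$ is \emph{quasiparabolic} if $|\hgt(sx)-\hgt(x)|\le 1$ and the following hold for all $x\in X$, $s\in S$ and $r\in T$:
\begin{itemize}
\item[(QP1)] if $\hgt(rx)=\hgt(x)$, then $rx=x$;
\item[(QP2)] if $\hgt(rx)>\hgt(x)$ and $\hgt(srx)<\hgt(sx)$, then $rx=sx$.
\end{itemize}
We call $s$ an \emph{ascent} of $x$ if $\hgt(sx)>\hgt(x)$, and a \emph{descent} if $\hgt(sx)<\hgt(x)$. The set is \emph{even} if every generator is an ascent or a descent of every element. The \emph{Bruhat graph} of $X$ has an arc $x\to rx$ whenever $r\in T$ and $\hgt(rx)>\hgt(x)$. We write $x\sim y$ if $x\to y$ or $y\to x$.

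Let $\mathcal H$ be the $\mathbb Z[v,v^{-1}]$-algebra with generators $H_s$, subject to the braid relations and $(H_s-v)(H_s+v^{-1})=0$. Its bar involution is given by $\overline v=v^{-1}$ and $\overline{H_s}=H_s^{-1}$. The following facts are \cite[Corollary 2.10 and Theorem 7.1]{RV}.

\begin{thm}\label{rv}
Let $X$ be a quasiparabolic $W$-set.
\begin{itemize}
\item[$\mathrm{(i)}$] Each orbit has at most one element without descents and at most one element without ascents. When they exist, they have the minimum and the maximum height in the orbit, respectively.
\item[$\mathrm{(ii)}$] The free $\mathbb Z[v,v^{-1}]$-module $\mathcal M(X)$ with basis $\{M_x\colon x\in X\}$ is an $\mathcal H$-module under
\[
H_sM_x=\begin{cases}
M_{sx},&\text{if $s$ is an ascent of $x$;}\\
M_{sx}+(v-v^{-1})M_x,&\text{if $s$ is a descent of $x$;}\\
vM_x,&\text{if $sx=x$.}
\end{cases}
\]
\end{itemize}
\end{thm}

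A \emph{bar operator} is an additive map on $\mathcal M(X)$ such that $\overline{HM}=\overline H\,\overline M$ for all $H\in\mathcal H$ and $M\in\mathcal M(X)$, and $\overline{M_x}=M_x$ whenever $x$ has no descents.

It suffices to prove the conjecture for even sets. Indeed, Rains and Vazirani \cite[Section 3]{RV} attach to $X$ an even double cover $\widetilde X$, which is quasiparabolic for $W\times\langle s_0\rangle$, where $s_0$ exchanges the two sheets. The element $H_{s_0}+v^{-1}$ is bar invariant, and $(H_{s_0}+v^{-1})\mathcal M(\widetilde X)$ is a copy of $\mathcal M(X)$. So a bar operator for $\widetilde X$ restricts to one for $X$.

From now on, unless stated otherwise, our quasiparabolic sets are even, transitive and bounded below. The element without descents is denoted by $x_0$, and $\hgt(x_0)=0$. Since $S$ is finite, there are finitely many elements of each height.

We shall recognize quasiparabolic sets by their graphs. Consider a directed graph on a set $X$, a function $\hgt\colon X\to\mathbb Z_{\ge0}$, and involutions of $X$ indexed by $S$, subject to the following conditions:
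\begin{itemize}
\item[(G1)] if $x\to y$, then $\hgt(x)<\hgt(y)$;
\item[(G2)] $x\sim sx$ and $|\hgt(sx)-\hgt(x)|=1$ for all $x$ and $s$;
\item[(G3)] if $x\to y$ and $y\ne sx$, then $sx\to sy$.
\end{itemize}
Thus each $s$ is an automorphism of the undirected graph, and it reverses exactly the arcs joining an element $x$ to $sx$.

\begin{lem}\label{graph}
The Bruhat graph of an even quasiparabolic set satisfies $\mathrm{(G1)}$--$\mathrm{(G3)}$. Conversely, assume that $\mathrm{(G1)}$--$\mathrm{(G3)}$ hold and that the involutions define an action of $W$. Then each orbit is an even quasiparabolic set. If, moreover, some vertex $x_0$ has no incoming arcs and every other vertex has a descent, then the action is transitive and the given graph is the Bruhat graph.
\end{lem}

\pf In an even set, every reflection changes the parity of the height. If $x\to y=rx$, then $sx$ and $sy$ differ by the reflection $srs$, and so (G3) follows from (QP2). Conditions (G1) and (G2) are clear.

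For the converse, write $r=wsw^{-1}$. Applying $w$ to the edge $w^{-1}x\sim sw^{-1}x$, we get $x\sim rx$. By (G1), we have $\hgt(rx)\neq\hgt(x)$, which gives (QP1). Now (QP2) follows from (G1) and (G3). Under the last hypothesis, descents lead from every vertex to $x_0$. If $s$ is a descent of $y$, then by (G3) the arcs into $y$ are $sy\to y$ and the images under $s$ of the arcs into $sy$. By induction on the height, every arc has the form $x\to rx$.
\qed

Set $q=v^{-1}-v$. We identify $s$ with its permutation matrix on $X$. Let $J_s$ be the diagonal matrix whose entry at $x$ is $1$ if $s$ is an ascent of $x$, and $-1$ otherwise. A matrix $R$ indexed by $X$ is \emph{unitriangular} if $R_{x,x}=1$, and $R_{x,y}=0$ whenever $x\neq y$ and $\hgt(x)\ge\hgt(y)$.

\begin{lem}\label{matrix}
The set $X$ admits a bar operator if and only if there is a unitriangular matrix $R$ over $\mathbb Z[q]$ such that
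\begin{equation}\label{main}
\left(s+\frac q2J_s\right)R=R\left(s-\frac q2J_s\right)\qquad\text{for all }s\in S.
\end{equation}
In this case $R$ is unique, and $\overline{M_y}=\sum_xR_{x,y}M_x$.
\end{lem}

\pf The elements $H_s$ and $\overline{H_s}=H_s+q$ act by the matrices $s-\frac q2(1-J_s)$ and $s+\frac q2(1+J_s)$. Since $\overline q=-q$, the antilinear map with matrix $R$ is compatible with $H_s$ precisely when \eqref{main} holds. Entry by entry, \eqref{main} says that for each ascent $s$ of $y$,
\begin{equation}\label{rec}
R_{x,sy}=\begin{cases}
R_{sx,y},&\text{if $s$ is a descent of $x$;}\\
R_{sx,y}+qR_{x,y},&\text{if $s$ is an ascent of $x$.}
\end{cases}
\end{equation}
Together with the condition $\overline{M_{x_0}}=M_{x_0}$, this determines $R$ and forces it to be unitriangular over $\mathbb Z[q]$.
\qed

We call $R$ the \emph{$R$-matrix} of $X$. For a Coxeter group acting on itself by left multiplication, its entries are the polynomials $\widetilde R_{x,y}(q)$. By a theorem of Dyer \cite{Dyer}, they enumerate by length the Bruhat paths from $x$ to $y$ that are increasing in a fixed reflection ordering.

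\section{A bar operator on stacks}

In this section, we define stacks and compute their $R$-matrices.

Let $F$ be a finite quasiparabolic set, and let $N\geq1$ be its maximum height. Reversing all arcs and replacing $\hgt$ by $N-\hgt$, we obtain a quasiparabolic set $F^{\mathrm{op}}$, by Theorem \ref{rv} and Lemma \ref{graph}. Put $F_i=F$ for $i$ even and $F_i=F^{\mathrm{op}}$ for $i$ odd, and let $\hgt_i$ be the height function of $F_i$. Notice that the highest element of $F_{i-1}$ is the lowest element of $F_i$. We denote it by $z_i$.

\medskip
\noindent\textbf{The Construction:}
Fix $1\le k\le\infty$, and for each $i$ with $1\le i<k$ choose a nonempty proper subset $S_i$ of $S$.
\begin{itemize}
\item[(1)] The vertices are the pairs $(x,i)$ with $x\in F$ and $0\le i<k$. The height of $(x,i)$ is $iN+\hgt_i(x)$.
\item[(2)] There is an arc $(x,i)\to(y,i)$ if $x\to y$ in $F_i$. For $i<j$, there is an arc $(x,i)\to(y,j)$ if $x\sim y$ in $F$.
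\item[(3)] For $1\le i<k$, let $\pi_i$ be the transposition of the vertices $p_i=(z_i,i-1)$ and $p_i'=(z_i,i)$. For $s\in S$, put
\[
s^\circ(x,i)=(sx,i),\qquad \pi_s=\prod_{i\colon s\in S_i}\pi_i,
\]
and let $s$ act by $\pi_ss^\circ\pi_s$.
\end{itemize}
The result is called a \emph{stack} over $F$ with $k$ layers.

\begin{thm}\label{stack}
A stack is a transitive even quasiparabolic set for every Coxeter group on $S$ that acts through the above involutions, in particular for the universal Coxeter group. The graph in $(2)$ is its Bruhat graph.
\end{thm}

\pf The heights in layer $i$ lie between $iN$ and $(i+1)N$. The only vertices of equal height in different layers are the pairs $p_i,p_i'$, and these are not adjacent. This proves (G1).

The involution $s^\circ$ satisfies (G2). It satisfies (G3) within each layer, and it permutes the arcs between any two layers. Let $z=z_i$. The arcs into either of $p_i$ and $p_i'$ come from the vertices $(y,j)$ with $y\sim z$ and $j<i$. The arcs out of either go to the vertices $(y,j)$ with $y\sim z$ and $j\ge i$. Hence $\pi_i$ is an automorphism of the directed graph that preserves heights. It follows that $\pi_ss^\circ\pi_s$ also satisfies (G2) and (G3).

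The descent sets of $p_i$ and $p_i'$ are $S\setminus S_i$ and $S_i$, which are nonempty. Every other vertex $(x,i)$ has the descents of $x$ in $F_i$. Thus only $(x_0,0)$ has no descent, and Lemma \ref{graph} applies.
\qed

Our main formula can now be stated.

\begin{thm}\label{formula}
Assume that $F$ admits a bar operator, with $R$-matrix $R$. Put $R_i=R$ for $i$ even and $R_i=R^T$ for $i$ odd. Then every stack over $F$ admits a bar operator. Its $R$-matrix $\bR$ has the following blocks with respect to the layers:
\begin{equation}\label{product}
\bR_{ij}=\begin{cases}
0,&\text{if $i>j$;}\\
R_i,&\text{if $i=j$;}\\
(R_iR_{i+1}-1)R_{i+2}\cdots R_j,&\text{if $i<j$.}
\end{cases}
\end{equation}
\end{thm}

We illustrate the formula before proving it. Let $F$ be the Coxeter group $A_1^3$, so that $R_{x_0,w}=q^{\ell(w)}$. A stack with two layers has $16$ elements, and its top element $(x_0,1)$ has height $6$. By \eqref{product},
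\[
\bR_{(x_0,0),(x_0,1)}=\sum_{w\in F}q^{2\ell(w)}-1=q^6+3q^4+3q^2.
\]

\noindent{\it Proof of Theorem \ref{formula}.}
Let $\bR$ be defined by \eqref{product}. We first verify \eqref{main} for the involution $s^\circ$. Consider the symmetric matrices
\[
K_i=s+(-1)^i\frac q2J_s
\]
indexed by $F$. Equation \eqref{main} for $F$ and its transpose give
\begin{equation}\label{shift}
K_iR_i=R_iK_{i+1}\qquad\text{for all }i.
\end{equation}
For $i<j$, we have
\[
\bR_{ij}=R_iR_{i+1}\cdots R_j-R_{i+2}\cdots R_j .
\]
Applying \eqref{shift} to both products and using $K_{i+2}=K_i$, we find that $K_i\bR_{ij}=\bR_{ij}K_{j+1}$. This also holds for $i\geq j$. The matrices $s^\circ+\frac q2J_{s^\circ}$ and $s^\circ-\frac q2J_{s^\circ}$ are block diagonal, with $i$-th blocks $K_i$ and $K_{i+1}$. Therefore
\begin{equation}\label{uncrossed}
\left(s^\circ+\frac q2J_{s^\circ}\right)\bR=\bR\left(s^\circ-\frac q2J_{s^\circ}\right).
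\end{equation}

We claim that $\bR$ commutes with each transposition $\pi_{j+1}$. Write $z=z_{j+1}$, $p=(z,j)$ and $p'=(z,j+1)$, and let $\delta$ be the unit column vector at $z$. Since $z$ is highest in $F_j$ and lowest in $F_{j+1}$, we have
\[
\delta^TR_j=\delta^T\qquad\text{and}\qquad R_{j+1}\delta=\delta .
\]
Let us compare the columns of $p$ and $p'$. For $i<j$, we have $\bR_{i,j+1}\delta=\bR_{ij}R_{j+1}\delta=\bR_{ij}\delta$. Moreover,
\[
\bR_{j,j+1}\delta=\bR_{jj}\delta-\delta,\qquad \bR_{j+1,j+1}\delta=\delta .
\]
So the two columns agree outside the rows of $p$ and $p'$, and $\bR_{p,p'}=\bR_{p',p}=0$. Next we compare the rows. We have
\[
\delta^T\bR_{jj}=\delta^T,\qquad \delta^T\bR_{j,j+1}=\delta^T\bR_{j+1,j+1}-\delta^T.
\]
For $l\ge j+2$, the relation $\delta^TR_{j+2}=\delta^T$ yields
\begin{align*}
\delta^T\bR_{jl}&=\delta^T(R_{j+1}-1)R_{j+2}\cdots R_l\\
&=\delta^T(R_{j+1}R_{j+2}-1)R_{j+3}\cdots R_l=\delta^T\bR_{j+1,l}.
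\end{align*}
So the two rows agree outside the columns of $p$ and $p'$. This proves the claim.

Since $\bR_{p,p'}=0$, the matrix $\bR$ is unitriangular. Conjugating \eqref{uncrossed} by $\pi_s$, we obtain \eqref{main} for the action of $s$ on the stack. The theorem now follows from Lemma \ref{matrix}.
\qed

When $F$ is a finite Coxeter group, Dyer's theorem turns \eqref{product} into a positive rule. For $i<j$, the entry of $\bR_{ij}$ at $(x,y)$ enumerates, by total length, the sequences $(\Delta_i,\ldots,\Delta_j)$ of increasing Bruhat paths that join up to a walk from $x$ to $y$. Here $\Delta_l$ is traversed upward for $l$ even and downward for $l$ odd, and $\Delta_i$ and $\Delta_{i+1}$ are not both empty.

We end this section by identifying some Coxeter groups that act on these stacks.

\begin{cor}\label{groups}
Let $(W_0,S)$ be a finite Coxeter system of rank at least three with labels $m(s,t)$. Consider a stack over $W_0$ with subsets $S_i$. Let $W$ be the Coxeter group on $S$ in which the label of $\{s,t\}$ is $2m(s,t)$ if some $S_i$ contains exactly one of $s$ and $t$, and is $m(s,t)$ otherwise. Then the stack is a quasiparabolic $W$-set admitting a bar operator.
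\end{cor}

\pf Under $s^\circ$ and $t^\circ$, each layer splits into cycles of length $2m(s,t)$. The lowest and the highest element of a layer lie in different cycles, because $|S|\ge3$. If $S_i$ contains exactly one of $s$ and $t$, then the cycles through $p_i$ and $p_i'$ are joined into one cycle of length $4m(s,t)$. Otherwise their lengths are unchanged. Hence the Coxeter relations of $W$ hold, and Theorems \ref{stack} and \ref{formula} apply.
\qed

For example, take $W_0=A_1^3$ and $k=\infty$. If all $S_i$ are equal, then $W$ is of type $\widetilde C_2$. For arbitrary $S_i$, the triangle group $(4,4,4)$ acts. The partition $\{S_i,S\setminus S_i\}$ can be read off from the descent sets of the two elements of height $3i$. So this group has uncountably many nonisomorphic transitive quasiparabolic sets, each with a bar operator.

As another example, let $W_0$ be of type $A_3$, and take $k=2$ and $S_1=\{s_2\}$. Then $W$ is the triangle group $(2,6,6)$. The $\langle s_1,s_2\rangle$-orbit of the top element has size $6$, and it lies above an orbit of size $12$. This is the situation described in the introduction.

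\section{Quasiparabolic sets with twins}

In this section, we show that every set with twins is a stack. Together with equality, being twins is an equivalence relation. Its classes are called \emph{twin classes}. They are permuted by every automorphism of the undirected graph, and in particular by $W$.

\begin{thm}\label{twins}
Let $X$ be a transitive even quasiparabolic set that is bounded below. If the Bruhat graph of $X$ has twins, then $X$ is a stack with at least two layers over a finite quasiparabolic set $F$ whose Bruhat graph has no twins. The elements of $F$ correspond to the twin classes of $X$.
\end{thm}

Here $F$ is regarded as a set for the universal Coxeter group on $S$, and we use this group throughout the proof. We need two lemmas.

\begin{lem}\label{opposite}
If $p$ and $p'$ are twins of the same height, then each $s\in S$ is a descent of exactly one of them.
\end{lem}

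\pf Since $sp\sim p$, we have $sp\sim p'$. If $s$ is an ascent of both, then $p'\to sp$ and $sp\ne sp'$. By (G3) we get $sp'\to p$, which contradicts (G1). If $s$ is a descent of both, then $sp\to p'$ gives $p\to sp'$, again contradicting (G1).
\qed

\begin{lem}\label{peel}
Assume that $X$ has twins, and let $N$ be the least integer such that some pair of twins has both heights at most $N$. Then there are twins $p,p'$ of height $N$ with the following property. Let $\pi$ be their transposition, and define $s^\circ=\pi s\pi$ if $s$ is an ascent of $p$, and $s^\circ=s$ otherwise. Then the involutions $s^\circ$ have exactly two orbits $F$ and $Y$, and:
\begin{itemize}
\item[$\mathrm{(i)}$] $F$ is a finite quasiparabolic set with lowest element $x_0$ and highest element $p$;
\item[$\mathrm{(ii)}$] $Y$ is a quasiparabolic set with lowest element $p'$;
\item[$\mathrm{(iii)}$] the Bruhat graphs of $F$ and $Y$ are induced from that of $X$;
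\item[$\mathrm{(iv)}$] $F$ meets each twin class of $X$ exactly once.
\end{itemize}
\end{lem}

\pf Let $x$ and $x'$ be twins with $\hgt(x)\le\hgt(x')\le N$. They have a common neighbor, so their heights have the same parity. If the heights differ, choose a descent $s$ of $x'$. Then $sx$ and $sx'$ are twins of height less than $N$, contrary to the choice of $N$. Thus every such pair has both heights equal to $N$. Let $p,p'$ be one of these pairs. Since only $x_0$ has height zero, we have $N\ge1$.

Twins of the same height have the same incoming and the same outgoing neighbors. Hence $\pi$ is a height preserving automorphism of the directed graph, and the involutions $s^\circ$ satisfy (G1)--(G3). By Lemma \ref{opposite}, every $s^\circ$ is a descent of $p$ and an ascent of $p'$. The descents of the other vertices are unchanged. So $x_0$ and $p'$ are the only vertices without descents. By Lemma \ref{graph} and Theorem \ref{rv}, there are two orbits $F\ni x_0$ and $Y\ni p'$, and $p'$ has the minimum height in $Y$. Since $p$ has a descent, it lies in $F$. Since it has no ascent, it has the maximum height in $F$, and so $F$ is finite. This proves (i) and (ii). Applying Lemma \ref{graph} to the two induced graphs gives (iii).

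Two twins in $F$ would both have height $N$, whereas $p$ is the only element of $F$ of that height. On the other hand, every element of $Y$ is the image of $p'$ under a product of the $s^\circ$. It is therefore a twin of the image of $p$, which lies in $F$. This proves (iv).
\qed

\medskip
\noindent{\it Proof of Theorem \ref{twins}.}
Apply Lemma \ref{peel}, and let $\varphi\colon X\to F$ send each vertex to the element of $F$ in its twin class. The map $\varphi$ commutes with the involutions $s^\circ$, and
\begin{equation}\label{blow}
x\sim y\text{ in }X\quad\Longleftrightarrow\quad\varphi(x)\sim\varphi(y)\text{ in }F.
\end{equation}
Twins in the graph of $F$ would be twins in $X$ by \eqref{blow}, so $F$ has none. Since $\varphi$ maps $Y$ onto $F$, the twin classes in the graph of $Y$ are the fibers of $\varphi$ on $Y$.

If $\varphi$ is injective on $Y$, set $L_1=Y$ and stop. Otherwise, apply Lemma \ref{peel} to $Y$, and let $L_1$ be its finite orbit. Continuing in this way, we obtain layers $L_0=F,L_1,L_2,\ldots$. Each $L_i$ is mapped by $\varphi$ equivariantly and bijectively onto $F$, preserving the undirected graph. The highest element $p_i$ of $L_{i-1}$ and the lowest element $p_i'$ of $L_i$ are twins of the same height.

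We claim that $\varphi$ identifies $L_i$ with $F_i$. Assume that this holds for $i-1$. Then $\varphi(p_i')=\varphi(p_i)=z_i$ is the lowest element of $F_i$. The orientations of $L_i$ and $F_i$ thus agree on all edges at $z_i$. By (G3), each generator reverses the same edges in both orientations. So the set of edges on which they agree is invariant under the action. By transitivity, it contains every edge. The heights then agree up to a shift, by (G2), and the claim follows.

Consequently, the heights in $L_i$ run from $iN$ to $(i+1)N$. What remains after removing $L_0,\ldots,L_{i-1}$ has minimum height $iN$, so the layers exhaust $X$. By \eqref{blow} and (G1), the arcs between different layers are those in part (2) of the construction.

Finally, let $S_i$ be the set of ascents of $p_i$ just before the $i$-th application of Lemma \ref{peel}. At that stage $p_i$ and $p_i'$ lie in one orbit, and neither is its lowest element. So both have descents, and $S_i$ is nonempty and proper by Lemma \ref{opposite}. Undoing the conjugations recovers the original action as in part (3) of the construction.
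\qed

\medskip
Combining Theorems \ref{formula} and \ref{twins}, we arrive at the following result.

\begin{thm}\label{reduction}
Let $X$ and $F$ be as in Theorem \ref{twins}. If $F$ admits a bar operator, then so does $X$, and its $R$-matrix is given by \eqref{product}. In particular, this is the case whenever the Bruhat graph of $F$ is isomorphic to the Bruhat graph of a finite Coxeter group.
\end{thm}

\pf By Lemma \ref{matrix}, the existence of a bar operator depends only on the involutions and the heights, and not on the Coxeter relations. This gives the first assertion.

Suppose that $F$ has the Bruhat graph of a finite Coxeter group $W_0$. In both graphs the height of a vertex is the length of a longest path to it, so height equals length. By (G2) and (G3), each $s$ is a special matching of $W_0$: it pairs elements along covers, and $sx<sy$ whenever $y$ covers $x$ and $y\ne sx$. If $sy>y$, then $s$ restricts to a special matching of the lower interval below $sy$. Brenti, Caselli and Marietti \cite[Theorem 7.8]{BCM} proved that the polynomials $\widetilde R_{x,y}$ satisfy the recurrence \eqref{rec} for every special matching of a lower Bruhat interval. Hence they form the $R$-matrix of $F$.
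\qed

\section{The first possible obstruction}

In this section, $X$ is an arbitrary transitive even quasiparabolic set that is bounded below. We say that $X$ has a \emph{bar operator modulo $q^k$} if \eqref{main} has a unitriangular solution over $\mathbb Q[q]/(q^k)$. Such a solution is unique by \eqref{rec}. The conjecture for $X$ is equivalent to the existence of a solution for every $k$.

\begin{thm}\label{obstruction}
The set $X$ has a bar operator modulo $q^3$, namely $R=1+qA+\frac{q^2}2A^2$, where $A$ is the adjacency matrix of the directed Bruhat graph. If $k$ is even and $X$ has a bar operator modulo $q^k$, then it has one modulo $q^{k+1}$.
\end{thm}

\pf We use the Cayley transform $E=(R-1)(R+1)^{-1}$, so that $R=(1+E)(1-E)^{-1}$. Multiplying \eqref{main} by $1-E$ on both sides, we see that it is equivalent to
\begin{equation}\label{cayley}
sE-Es=\frac q2\,(EJ_sE-J_s)\qquad\text{for all }s\in S.
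\end{equation}
The entry of $sA-As$ at $(x,y)$ is $A_{sx,y}-A_{x,sy}$. It vanishes for $x\ne y$ by (G3), and it equals $-(J_s)_{x,x}$ for $x=y$ by (G2). Thus $sA-As=-J_s$, and $E=qA/2$ satisfies \eqref{cayley} modulo $q^3$. This gives the first assertion.

Now let $E(q)$ be a solution modulo $q^k$. Then $-E(-q)$ is also a solution, and so $E(-q)=-E(q)$ by uniqueness. This is the inversion formula $R(-q)R(q)=1$. We may therefore represent $E$ by a matrix of odd polynomials of degree less than $k$. Both sides of \eqref{cayley} are then odd in $q$. If $k$ is even, their coefficients of $q^k$ vanish, and the same matrix is a solution modulo $q^{k+1}$.
\qed

\medskip
So a counterexample to the conjecture must first fail at an odd power $q^k$ with $k\ge3$. By Theorem \ref{reduction}, if there is an even counterexample with twins, then there is a finite one without twins.

\end{document}
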